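\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\NN}{\mathbb N}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\sub}{\sqsubseteq}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Uniqueness of unconditional basis of iterated sums]{Uniqueness of unconditional basis of iterated direct sums of quasi-Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46B15, 46B42, 46B45, 46A16, 46A45}
\keywords{unconditional basis, uniqueness, mixed-norm space, quasi-Banach lattice, strongly absolute basis}

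\begin{abstract}
We determine which of the spaces $\ell_{p_1}(\ell_{p_2}(\cdots\ell_{p_d}))$, $0<p_k\le\infty$, have a unique unconditional basis up to permutation ($\ell_\infty$ stands for $c_0$). They are those whose exponents lie in $(0,1]\cup\{2,\infty\}$ and in which no $2$ comes before a $1$ or an $\infty$. In particular, all finite iterations of $c_0$-sums and $\ell_1$-sums have this property, which settles a problem going back to the 1985 Memoir of Bourgain, Casazza, Lindenstrauss and Tzafriri. So does $\ell_1(\ell_p(\ell_1))$ for $0<p<1$, which answers a question of Albiac and Ansorena. The classification remains valid when arbitrary $L$-convex spaces with a strongly absolute basis are inserted among the levels of a locally convex mixed-norm space.
\end{abstract}

\maketitle

\section{Introduction and background}

A quasi-Banach space has a \emph{UTAP unconditional basis} if it has a normalized unconditional basis and any two such bases are equivalent up to a permutation. The basic locally convex examples are $c_0$, $\ell_1$ and $\ell_2$ \cite{LP,LZ}. Bourgain, Casazza, Lindenstrauss and Tzafriri \cite{BCLT} added $c_0(\ell_1)$, $c_0(\ell_2)$, $\ell_1(c_0)$ and $\ell_1(\ell_2)$, and ruled out $\ell_2(\ell_1)$ and $\ell_2(c_0)$. They asked whether the property passes from $X$ to $c_0(X)$. As Casazza and Kalton explain in \cite{CK99}, the purpose was to iterate and reach spaces such as $c_0(\ell_1(c_0(\ell_1)))$. Tsirelson's space is a counterexample to the general question \cite{CK99}, and this left the iterated spaces undecided. We know of no earlier result for three alternating levels; see \cite{AA26} for a recent account of the problems in \cite{BCLT}.

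Without local convexity the theory is built on the strongly absolute bases of Kalton, Ler\'anoz and Wojtaszczyk \cite{KLW,Woj}. Sums with two levels were studied in \cite{Ler,AL02,AKL,AL11a,AL11b,AA24}. The closest work to ours is that of Albiac and Ansorena \cite{AA}. They proved that $\ell_1(X)$ has a UTAP unconditional basis whenever $X$ is $L$-convex with a strongly absolute basis. They also treated $\ell_{p_1}(\cdots\ell_{p_d})$ when all $p_k\le1$ and at most one exponent equals $1$, and they asked about $\ell_1(\ell_p(\ell_1))$ \cite[\S6.6]{AA}.

Here we allow any number of levels, in any order. Throughout, $\ell_\infty$ means $c_0$. An \emph{iterated space} is a space
\[
X=\LL_1(\LL_2(\cdots\LL_d))
\]
in which each \emph{level} $\LL_k$ is either \emph{classical}, that is, $\ell_p$ for some $1\le p\le\infty$, or an $L$-convex strongly absolute sequence space on $\NN$. The \emph{skeleton} $X^\flat$ is obtained by deleting the strongly absolute levels. We call $X$ \emph{admissible} if the levels of $X^\flat$, read from the outside, are some copies of $c_0$ and $\ell_1$ followed by some copies of $\ell_2$. Either group may be empty.

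\begin{theorem}\label{thm:main}
Let $X$ be an iterated space with at least one classical level. Then $X$ has a UTAP unconditional basis if and only if it is admissible. In that case, every normalized complemented unconditional basic sequence in $X$ is permutatively equivalent to a subbasis of the canonical basis.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $0<p_1,\dots,p_d\le\infty$. The space $\ell_{p_1}(\cdots\ell_{p_d})$ has a UTAP unconditional basis if and only if every $p_k$ belongs to $(0,1]\cup\{2,\infty\}$ and there are no $j<k$ with $p_j=2$ and $p_k\in\{1,\infty\}$.
\end{corollary}

We also extend \cite[Theorem 5.3]{AA}, on $\ell_1$-sums of varying summands, from $\ell_1$ to every admissible classical space (Theorem~\ref{thm:variable}). One case stays out of reach. If no level is classical, then $X$ is itself strongly absolute, and we do not remove Wojtaszczyk's hypothesis \cite{Woj} that $X$ be isomorphic to one of its powers. This hypothesis is automatic in Corollary~\ref{cor:main}.

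Sections~\ref{sec:term} and~\ref{sec:pre} contain notation and tools. Section~\ref{sec:classical} treats classical levels. Its main step is a random sampling argument showing that one of the two innermost levels can always be discarded. Section~\ref{sec:SA} reduces strongly absolute levels to the classical case, and Section~\ref{sec:unique} deduces uniqueness. Section~\ref{sec:appl} contains the negative half of Theorem~\ref{thm:main} and applications.

\section{Terminology}\label{sec:term}

The scalar field $\FF$ is real or complex. A \emph{sequence space} on a countable set $M$ is a quasi-Banach lattice $U\subseteq\FF^M$ whose unit vectors $e_m$ form a normalized $1$-unconditional basis. After renorming, every normalized unconditional basis is of this form. For $A\subseteq M$, $U_A$ is the subspace of vectors supported on $A$. We write $U\sim_CV$ if the two bases are $C$-equivalent up to a permutation, and $U\sub_CV$ if $U\sim_CV_A$ for some $A$. The direct sum of $N$ copies of $U$ is $U^N$, and $\langle f,g\rangle=\sum_nf(n)g(n)$.

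We let $\kappa(U)\in[1,\infty]$ be the least constant such that $\|\sum_sa^s\|\le\kappa(U)\sum_s\|a^s\|$ for all finite families. If it is finite, $U$ is a Banach sequence space under the $\kappa(U)$-equivalent \emph{envelope norm} $\inf\{\sum_s\|a^s\|:a=\sum_sa^s\}$. The space $U$ is \emph{$L$-convex} if there are $0<r\le1$ and $M_r$ with
\[
\Big\|\Big(\sum_s|a^s|^r\Big)^{1/r}\Big\|\le M_r\Big(\sum_s\|a^s\|^r\Big)^{1/r}.
\]
A sequence space $\LL$ is \emph{strongly absolute}, with function $\alpha$, if
\begin{equation}\label{eq:SA}
\|z\|_1\le\max\{\alpha(R)\|z\|_\infty,\ \|z\|_\LL/R\},\qquad z\in\LL,\ R>0.
\end{equation}
An example is $\ell_p$, $0<p<1$. From \eqref{eq:SA} we get $\|z\|_1\le D\|z\|_\LL$ for some $D\geq 1$, and $\|\one_A\|_\LL/|A|\to\infty$ as $|A|\to\infty$. If $z'$ is obtained from $z$ by deleting its $N$ largest entries, then $\|z'\|_\infty\le D\|z\|_\LL/N$. So \eqref{eq:SA} also gives
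\begin{equation}\label{eq:tail}
\|z'\|_1\le\varepsilon_N\|z\|_\LL,\qquad\text{where }\varepsilon_N\to0.
\end{equation}

An iterated space $X$ with $d$ levels is an $L$-convex sequence space on $\NN^d$; for $d=0$ it is $\FF$. It is \emph{classical} if all its levels are. The \emph{type} of a level is $p$ if the level is a classical $\ell_p$. All strongly absolute levels share one further type. We say that $X$ is \emph{reduced} if consecutive levels have different types. Two consecutive levels of the same type can be merged into one (see \cite[Proposition 3.20]{AA} for the strongly absolute case), so every iterated space has a reduced form.

A \emph{node} is an element $v\in\NN^k$, $0\le k\le d$. Its length is $|v|=k$ and its height is $d-k$. Nodes of height $0$ are \emph{leaves}. Any other node has \emph{children} $vj$, $j\in\NN$, and its level and type are those of $\LL_{k+1}$. A node is \emph{below} $v$ if it extends $v$ or equals it. For a measure $\mu$ on $\NN^d$, $\mu(v)$ is the measure of the set of leaves below $v$. For $A\subseteq\NN^d$ we put $A^v=\{n:(v,n)\in A\}$.

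A \emph{fan} at $v$ is a set of leaves lying below distinct children of $v$. It spans a coordinate subspace of the level of $v$. By the pigeonhole principle, any set of more than $r^d$ nodes of equal length contains $r$ nodes lying below distinct children of one node.

For $n\in\NN\cup\{\infty\}$, an \emph{$n$-tree} in $\NN^d$ is a set $\bigcup_{j\in J}\{j\}\times\tau_j$, where $|J|=n$ and each $\tau_j$ is an $n$-tree in $\NN^{d-1}$. The one-point set $\NN^0$ is an $n$-tree. We use the following elementary facts.
\begin{enumerate}
\item[(E1)] $W(Y^N)\sim W(Y)^N$. Hence $X^2\sim X$ if $X$ has a classical level. If $X'$ is obtained from $X$ by deleting levels, then $X'\sub_1X$.
\item[(E2)] If $A\cup B$ contains a $2n$-tree, then $A$ or $B$ contains an $n$-tree. This follows by induction on $d$ and includes $n=\infty$.
\item[(E3)] Let $X$ be classical. Then $X_\tau\sim_1X$ for every $\infty$-tree $\tau$. Moreover, if $U_A\sub_CX$ for all finite $A$, then $U\sub_CX$. Indeed, the norm on a set of leaves depends only on the equivalence relations of sharing the first $k$ coordinates, so a diagonal argument applies.
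\end{enumerate}

\section{Preliminary results}\label{sec:pre}

\subsection{Known results}

\begin{theorem}[\cite{Wojtowicz}, \cite{Woj}; {\cite[\S2]{AAsq}}]\label{thm:SB}
If $U\sub V$ and $V\sub U$, then $U\sim V$. If $U^N\sub V^N$ for some $N$, then $U\sub V$.
\end{theorem}

\begin{theorem}[{Kalton \cite[Theorems 3.3 and 4.2]{K84}}]\label{thm:Kalton}
Let $V$ be an $L$-convex quasi-Banach lattice. Every quasi-Banach lattice isomorphic to a subspace of $V$ is $L$-convex. There is $K$, depending only on the $L$-convexity constants of $V$, such that every bounded operator $S$ from a quasi-Banach lattice into $V$ satisfies
\[
\Big\|\Big(\sum_j|Sx_j|^2\Big)^{1/2}\Big\|\le K\|S\|\,\Big\|\Big(\sum_j|x_j|^2\Big)^{1/2}\Big\|.
\]
\end{theorem}

Casazza and Kalton \cite[Proposition 2.4 and Corollary 2.5]{CK99} proved that if a Banach space $X$ contains no uniformly complemented copies of the spaces $\ell_2^n$, then neither do $\ell_1(X)$ and $c_0(X)$. We use this in the following form.

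\begin{lemma}\label{lem:trace}
Let all levels of $E$ be $c_0$ or $\ell_1$. For each $C$ there is $n_0$ such that, if $J\colon\ell_2^n\to E$ and $Q\colon E\to\ell_2^n$ satisfy $\|J\|\|Q\|\le C$ and $|\tr(QJ)|\ge n$, then $n\le n_0$.
\end{lemma}

\begin{proof}
At least $n/(2C)$ singular values of $QJ$ are at least $1/2$. So the identity of a Hilbert space of dimension at least $n/(2C)$ factors through $E$ with constant $2C$.
\end{proof}

\emph{Lozanovskii's theorem} \cite{Loz} states that if $U$ is a Banach sequence space on a finite set and $t$ is a probability vector, then $t=ab$ with $a,b\ge0$ and $\|a\|_U=\|b\|_{U^*}=1$.

We use the \emph{minimax theorem} as follows. Let $(\varphi_m)$ be continuous affine functions on a compact convex set. Suppose that $\max\sum_mt_m\varphi_m\ge\eta$ for every finitely supported probability vector $t$. Then there is a point at which $\varphi_m\ge\eta$ for all $m$.

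\subsection{Factorizations with large diagonal}

\begin{definition}
Let $U$ and $X$ be $L$-convex sequence spaces, with $U$ on $M$. A \emph{$C$-factorization} of $U$ through $X$ is a pair of operators $S\colon U\to X$ and $T\colon X\to U$ with $\|S\|\|T\|\le C$ and $|e_m^*(TSe_m)|\ge1$ for all $m\in M$. If one exists we write $U\prec_CX$.
\end{definition}

A complemented unconditional basic sequence in $X$ gives a factorization, by Theorem~\ref{thm:Kalton}. A factorization of $U$ restricts to every $U_A$. From now on, when a factorization is given, a \emph{constant} is a number depending only on $C$, on $X$, and on the $L$-convexity constants of $U$. It is therefore the same for all $U_A$. We normalize $\|S\|=1$ and put
\begin{gather*}
u_m=|Se_m|,\qquad u_m^*(n)=|e_m^*(Te_n)|,\\
\lambda_m(n)=e_n^*(Se_m)\,e_m^*(Te_n),\qquad\mu_m=|\lambda_m|=u_mu_m^*.
\end{gather*}
We regard $\lambda_m$ and $\mu_m$ as measures. The total mass of $\lambda_m$ has modulus at least $1$, and that of $\mu_m$ is at most $C$.

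\begin{lemma}\label{lem:lattice}
There is a constant $K$ such that, for finitely supported $a,b$ and finite families $h_m\ge0$ in $X$,
\begin{align}
\Big\|\Big(\sum_m|a_mu_m|^2\Big)^{1/2}\Big\|_X&\le K\|a\|_U,\label{eq:S}\\
\big\|(\langle h_m,u_m^*\rangle)_m\big\|_U&\le K\Big\|\Big(\sum_mh_m^2\Big)^{1/2}\Big\|_X,\label{eq:T}\\
\Big\|\Big(\sum_m|b_mu_m^*|^2\Big)^{1/2}\Big\|_{X^*}&\le K\|b\|_{U^*}.\label{eq:Tdual}
\end{align}
Moreover, $\sum_m\mu_m(n)\le C$ for every coordinate $n$.
\end{lemma}

\begin{proof}
For \eqref{eq:S}, apply Theorem~\ref{thm:Kalton} to $S$ and the vectors $a_me_m$. For \eqref{eq:T}, change the signs of $h_m$ to get $\tilde h_m$ with $e_m^*(T\tilde h_m)=\langle h_m,u_m^*\rangle$, and apply the same theorem to $T$. Let $y$ be the function in \eqref{eq:Tdual} and let $z\ge0$. Taking $h_m=z|b_m|u_m^*/y$ in \eqref{eq:T} gives $\langle z,y\rangle\le K\|b\|\|z\|$, which is \eqref{eq:Tdual}. Finally, a finite partial sum of $\sum_m\mu_m(n)$ equals $e_n^*(S\Theta Te_n)$ for a diagonal contraction $\Theta$.
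\end{proof}

Suppose that $\mu_m(B_m)\ge\delta$ for all $m$. Then \eqref{eq:S} and \eqref{eq:T} give
\begin{equation}\label{eq:restrict}
\frac\delta K\|a\|_U\le\Big\|\Big(\sum_m|a_mu_m\one_{B_m}|^2\Big)^{1/2}\Big\|_X\le K\|a\|_U
\end{equation}
(compare \cite[Lemma 3.1]{CK99}). The next lemma is a form of the large coefficient technique of \cite{K77,KLW} and \cite[Theorem 4.1]{AA}.

\begin{lemma}\label{lem:peak}
Let $X=W(Y)$. Suppose that $\phi$ maps $M$ into the index set of $W$ and $|\lambda_m(\phi(m))|\ge\delta$ for all $m$. Put $M_v=\phi^{-1}(v)$. Then $U\sim(\bigoplus_vU_{M_v})_W$ with constant $K^2/\delta$. If $P_v$ is the projection onto the $v$th copy of $Y$, then $(P_vS,\delta^{-1}TP_v)$ is a $(C/\delta)$-factorization of $U_{M_v}$ through $Y$.
\end{lemma}

\begin{proof}
Let $B_m$ be the $\phi(m)$th fibre, and apply \eqref{eq:restrict} to $a$ and to each $a\one_{M_v}$. The second assertion is immediate.
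\end{proof}

\section{Iterated sums of $c_0$, $\ell_1$ and $\ell_2$}\label{sec:classical}

Until Theorem~\ref{thm:classical}, $U$ is a Banach sequence space on a finite set $M$, and $E$ is a classical iterated space. We write $q'$ for the exponent conjugate to $q$. For functions $h_m$, the expression $\|(h_m)_m\|_q$ is computed pointwise.

\begin{definition}
An \emph{$(E,q,C)$-system} for $U$ consists of finitely supported $f_m,g_m\ge0$, $m\in M$, with $\langle f_m,g_m\rangle=1$ and
\begin{equation}\label{eq:system}
\big\|\,\|(a_mf_m)_m\|_q\big\|_E\le C\|a\|_U,\qquad
\big\|\,\|(b_mg_m)_m\|_{q'}\big\|_{E^*}\le C\|b\|_{U^*}
\end{equation}
for all $a$ and $b$. In this section $\mu_m$ is the probability measure $f_mg_m$. The system is \emph{$\delta$-separated} if $\sum\min\{\mu_m,\mu_{m'}\}\le\delta$ whenever $m\ne m'$.
\end{definition}

If \eqref{eq:system} holds and only $\langle f_m,g_m\rangle\ge\varepsilon$, where $\varepsilon\le1$, then rescaling $g_m$ gives a system with constant $C/\varepsilon$. Systems restrict to subsets of $M$. Exchanging $f_m$ and $g_m$ gives a system for $U^*$ in which all exponents are conjugated. By H\"older's inequality and duality,
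\begin{equation}\label{eq:lower}
\big\|(\langle h_m,g_m\rangle)_m\big\|_U\le C\big\|\,\|(h_m)_m\|_q\big\|_E .
\end{equation}
In particular, the identity of $U$ factors through $E(\ell_q)$ with constant $C^2$.

The choice of a maximal family in the next lemma, and the flattening in the proof of Theorem~\ref{thm:systems}, are adapted from \cite[Theorem 3.2]{CK99}.

\begin{lemma}\label{lem:cluster}
Given an $(E,q,C)$-system and $0<\delta<1$, there is $M_0\subseteq M$ on which the system is $\delta$-separated and such that $U\sub U_{M_0}(\ell_q)$ with constant $C^4/\delta^2$.
\end{lemma}

\begin{proof}
Let $M_0$ be a maximal $\delta$-separated set. Assign to each $m$ an element $c=c(m)\in M_0$ with $\sum\min\{\mu_m,\mu_c\}\ge\delta$. By the Cauchy--Schwarz inequality,
\[
\delta^2\le\Big(\sum\sqrt{\mu_m\mu_c}\Big)^2\le\langle f_c,g_m\rangle\langle f_m,g_c\rangle .
\]
Both factors are at most $C^2$, so both are at least $\delta^2/C^2$. Use \eqref{eq:lower} with $h_m=|a_m|f_{c(m)}$, and then \eqref{eq:system}. This gives
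\[
\|a\|_U\le C^4\delta^{-2}\Big\|\sum_{j\in M_0}\|a\one_{c^{-1}(j)}\|_q\,e_j\Big\|_U .
\]
The same estimate for $U^*$ yields the reverse inequality.
\end{proof}

\begin{lemma}\label{lem:prune}
Let $(\mu_m)_{m\in M}$ be $\delta$-separated probabilities on a finite set $\Omega$. Let $(\epsilon_m)$ be independent $\{0,1\}$-valued random variables, and let $\rho_m\colon\Omega\to[0,1]$ satisfy $\sum_m(\EE\epsilon_m)\rho_m\le1$. Then there are random sets $B_m\subseteq\Omega$, with $B_m$ determined by $(\epsilon_{m'})_{m'\ne m}$, such that
\[
\sum_m\epsilon_m\rho_m\one_{B_m}\le33,\qquad\Pr\big(\mu_m(B_m^c)>1/16\big)\le\delta .
\]
\end{lemma}

We call $m$ \emph{good} when $\mu_m(B_m^c)\le1/16$.

\begin{proof}
Put $\Lambda_m=\sum_{m'\ne m}\epsilon_{m'}\rho_{m'}\one_{\{\mu_{m'}\ge\mu_m\}}$ and $B_m=\{\Lambda_m\le32\}$. Fix $\omega$. Among the indices with $\epsilon_m=1$ and $\omega\in B_m$, take one that minimizes $\mu_m(\omega)$. The sum in the statement is then at most $\Lambda_m(\omega)+1\le33$ at $\omega$.

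Next, $\int\Lambda_m\,d\mu_m=\sum_{m'\ne m}\epsilon_{m'}c_{m'}$ with $0\le c_{m'}\le\mu_m(\mu_{m'}\ge\mu_m)\le\delta$. This variable has mean at most $1$, and hence variance at most $\delta$. So it is at most $2$ with probability at least $1-\delta$. In that event $m$ is good, by Markov's inequality.
\end{proof}

Now let $E=G(c_0)$, with coordinates $\omega=(i,k)$, where $i$ is a coordinate of $G$. We call $i$ a \emph{row} and put $F_m(i)=\max_kf_m(i,k)$. A system is \emph{flat} if, for each $m$, the functions $f_m$ and $g_m$ have the same support $A_m$ and $f_m(i,k)=F_m(i)$ on $A_m$. The following proposition is the core of the paper.

\begin{proposition}\label{prop:key}
Let all levels of $G$ be $c_0$ or $\ell_1$, let $q\in\{1,2\}$, and let $C\ge1$. There are $\delta,\eta\in(0,1)$ with the following property. If $U$ has a flat $\delta$-separated $(G(c_0),q,C)$-system, then there is a partition $M=M'\cup M''$ such that $U_{M'}$ has a $(G,\infty,2C/\eta)$-system and $U_{M''}$ has a $(G,q,2C/\eta)$-system.
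\end{proposition}

\begin{proof}
Put $C_1=132C^4$ and $c=(16C^2)^{-q}$. Step 4 provides an integer $L\ge8$ that depends only on $C$ and $G$. Choose integers $n>(16C_1)^q$ and $R\ge L/c$ such that
\[
(1-\gamma)^R\le\tfrac14,\qquad\text{where }\gamma=(1-e^{-c/(2nL)})^n.
\]
Let $\delta=1/(6R)$, and take $\eta$ with $\sqrt\eta+R\eta\le1/16$ and $\sqrt\eta\le c/(2nL)$. We work on the finite set $\bigcup_mA_m$ and write $M_\omega=\{m:\omega\in A_m\}$.

\medskip\noindent\emph{Step 1: two ways to discard a level.}
Let $\alpha_m\ge0$ be functions with $\sum_m\alpha_m\le1$. The pairs $F_m(i)$, $\sum_k\alpha_m(i,k)g_m(i,k)$ satisfy \eqref{eq:system} for $(G,\infty,C)$, and their pairing is $\int\alpha_m\,d\mu_m$. Therefore:
\begin{equation}\label{eq:drop}
\text{if }\textstyle\int\alpha_m\,d\mu_m\ge\varepsilon\text{ for all }m\in A,\text{ then }U_A\text{ has a }(G,\infty,C/\varepsilon)\text{-system}.
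\end{equation}
Let $\nu\ge0$ satisfy $\sum_k\nu(i,k)\le1$ for all $i$. By Minkowski's inequality, the pairs $\sum_k\nu(i,k)f_m(i,k)$, $\sum_kg_m(i,k)$ satisfy \eqref{eq:system} for $(G,q,C)$. By flatness, their pairing is $\sum_{(i,k)\in A_m}\mu_m(i)\nu(i,k)$.

So it suffices to find $(\alpha,\nu)$ for which these two pairings add up to at least $\eta$ for every $m$. Suppose there is none. By the minimax theorem there is a probability vector $t$ such that, with $\sigma(m,i)=t_m\mu_m(i)$,
\begin{equation}\label{eq:bad}
\sum_\omega\max_mt_m\mu_m(\omega)+\sum_i\max_k\sum_{m\in M_{i,k}}\sigma(m,i)<\eta .
\end{equation}
We derive a contradiction. We may assume that all $t_m>0$. We view $\sigma$ as a probability on the pairs $(m,i)$ with $\mu_m(i)>0$, and denote its marginal on rows by $\sigma(i)$.

Write $t=ab$ as in Lozanovskii's theorem, and set
\begin{gather*}
x(i)=\max_k\|(a_mf_m(i,k))_m\|_q,\qquad w_i(m)=\big(a_mF_m(i)/x(i)\big)^q,\\
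y(\omega)=\|(b_mg_m(\omega))_m\|_{q'},\qquad y(i)=\sum_ky(i,k).
\end{gather*}
Then $\|x\|_G\le C$ and $\|y\|_{G^*}\le C$. Treating $w_i$ as a measure on $M$, we have $w_i(M_{i,k})\le1$. For $D\subseteq M$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\sum_{m\in D}\sigma(m,i)\le x(i)y(i)\max_kw_i(D\cap M_{i,k})^{1/q}.
\end{equation}
In particular $\sigma(i)\le x(i)y(i)$. Let $w(m)\in(0,1]$ be a median of the function $(i,k)\mapsto w_i(m)$ with respect to $\mu_m$. The set
\[
A_m^-=\{(i,k)\in A_m:w_i(m)\le w(m)\}
\]
has $\mu_m(A_m^-)\ge1/2$. Put $\rho_m(i,k)=w_i(m)/w(m)$ on $A_m^-$, and $\rho_m=0$ elsewhere. Then $\rho_m\le1$ and $\sum_mw(m)\rho_m\le1$.

\medskip\noindent\emph{Step 2: an upper bound for a random sample.}
Select each $m$ independently with probability $w(m)$, and apply Lemma~\ref{lem:prune} to $(\rho_m)$. Let $\Gamma$ be the set of selected good indices. Define
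\[
h_m=w(m)^{-1/q}a_mf_m\one_{A_m^-\cap B_m}\quad(m\in\Gamma),\qquad h_m=0\quad(m\notin\Gamma).
\]
Then $\sum_mh_m(i,k)^q\le33\,x(i)^q$, and $\langle h_m,g_m\rangle\ge w(m)^{-1/q}a_m/4$ for $m\in\Gamma$. By \eqref{eq:lower}, the vector $a'=w^{-1/q}a\one_\Gamma$ has $\|a'\|_U\le132C^2$. Put
\[
Z_i=\max_k\sum_{m\in\Gamma\cap M_{i,k}}\frac{w_i(m)}{w(m)} .
\]
By \eqref{eq:system} applied to $a'$, we have $\|xZ^{1/q}\|_G\le132C^3$. Pairing with $y$, we obtain for every outcome
\begin{equation}\label{eq:upper}
\sum_i\sigma(i)Z_i^{1/q}\le C_1 .
\end{equation}

\medskip\noindent\emph{Step 3: rich rows.}
Let $\mathcal E$ be a set of pairs with $\sigma(\mathcal E)\ge1/4$. Call a row $i$ \emph{rich} if there are disjoint sets $D_1,\dots,D_R\subseteq M$ such that:
\begin{itemize}
\item each $D_r$ lies in some $M_{i,k}$ and $w_i(D_r)\ge c$;
\item every $m\in\bigcup_rD_r$ satisfies $(m,i)\in\mathcal E$ and $w_i(m)\le\sqrt\eta$.
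\end{itemize}
We claim that the rich rows have $\sigma$-measure at least $1/8$.

Each $M_{i,k}$ contains at most $\eta^{-1/2}$ indices with $w_i(m)>\sqrt\eta$. By \eqref{eq:bad}, the pairs with $w_i(m)>\sqrt\eta$ therefore have mass at most $\sqrt\eta$. In each row that is not rich, choose sets $D_r$ successively for as long as possible. Fewer than $R$ are chosen, so by \eqref{eq:bad} the chosen pairs have total mass at most $R\eta$. By \eqref{eq:holder}, the remaining pairs of $\mathcal E$ in these rows have mass at most $c^{1/q}\langle x,y\rangle\le1/16$. Since $\sqrt\eta+R\eta+1/16\le1/8$, the claim follows.

\medskip\noindent\emph{Step 4: the set $\mathcal E=\{(m,i):w_i(m)>Lw(m)\}$ has $\sigma(\mathcal E)<1/4$.}
We assume $\sigma(\mathcal E)\ge1/4$ and bound $L$ in terms of $C$ and $G$. Choosing $L$ larger than this bound proves the assertion.

Suppose first that $q=1$. Let $i$ be a rich row. Since $Rc\ge L\ge8$, there is $D\subseteq\bigcup_rD_r$ with $L/8\le w_i(D)\le L/4$. Hence $w(D)\le1/4$. For $m\in D$, consider the event that $m\in\Gamma$ and no other element of $D$ is selected. Its probability is at least $w(m)(1-\frac14-\delta)\ge w(m)/2$. These events are disjoint, so $\EE Z_i\ge w_i(D)/2\ge L/16$. Now \eqref{eq:upper} gives $L\le128C_1$.

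Suppose now that $q=2$. Put $w^*_\omega(m)=(b_mg_m(\omega)/y(\omega))^2$, so that $\sum_mw^*_\omega(m)\le1$. For $\omega=(i,k)\in A_m$,
\[
t_m\mu_m(\omega)=x(i)y(\omega)\sqrt{w_i(m)w^*_\omega(m)} .
\]
Let $\theta=(64C^2)^2$. The terms with $w^*_\omega(m)>\theta w_i(m)$ add up to at most $\theta^{-1/2}\langle x,y\rangle\le1/64$. Hence the indices $m$ for which $\mu_m(w^*_\omega(m)>\theta w_i(m))>1/4$ have $t$-measure at most $1/16$. Define
\[
A_m^+=\{(i,k)\in A_m:w_i(m)>Lw(m)\},\qquad A_m^*=\{\omega\in A_m:w^*_\omega(m)\le\theta w(m)\}.
\]
The indices with $\mu_m(A_m^+)\ge1/8$ have $t$-measure at least $1/8$. Since $\mu_m(A_m^-)\ge1/2$, we obtain a set $M^*$ with $t(M^*)\ge1/16$ on which
\[
\mu_m(A_m^+)\ge1/8,\qquad\mu_m(A_m^*)\ge1/4,\qquad Lw(m)\le1 .
\]
Independently for $m\in M^*$, give $m$ each colour $s\in\{1,\dots,L\}$ with probability $w(m)$, and otherwise leave it uncoloured. We apply Lemma~\ref{lem:prune} in three ways:
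\begin{enumerate}
\item[(a)] to the indicators of colour $s$, with the functions $\rho_m$;
\item[(b)] to the same indicators, with the functions $w^*_\omega(m)\one_{A_m^*}(\omega)/(\theta w(m))$;
\item[(c)] to the indicators of being coloured, with the functions $\one_{A_m^+}$.
\end{enumerate}
The last is legitimate because $\sum_mLw(m)\one_{A_m^+}(i,k)\le w_i(M_{i,k})\le1$. Let $\Gamma_s$ consist of the indices of colour $s$ that are good in all three applications. Then $\Pr(m\in\Gamma_s)\ge(1-3\delta)w(m)\ge w(m)/2$. Put $a^s=w^{-1/2}a\one_{\Gamma_s}$ and $b^s=w^{-1/2}b\one_{\Gamma_s}$. We have
\[
\EE\sum_s\langle a^s,b^s\rangle\ge\tfrac12L\,t(M^*)\ge L/32 .
\]
Fix an outcome with $\sum_s\langle a^s,b^s\rangle\ge L/32$.

Let $\xi\in\ell_2^L$. For $m\in\Gamma_s$ take $h_m=|\xi_s|w(m)^{-1/2}a_mf_m\one_{A_m^-\cap B_m}$, with $B_m$ from (a). Then $\sum_mh_m^2\le33\|\xi\|_2^2x(i)^2$. Likewise take $h_m^*=|\xi_s|w(m)^{-1/2}b_mg_m\one_{A_m^*\cap B_m}$, with $B_m$ from (b). Then $\sum_m(h_m^*)^2\le33\theta\|\xi\|_2^2y(\omega)^2$, and $\mu_m(A_m^*\cap B_m)\ge1/8$. By \eqref{eq:lower} and its dual form,
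\[
\Big\|\sum_s\xi_sa^s\Big\|_U\le132C^2\|\xi\|_2,\qquad\Big\|\sum_s\xi_sb^s\Big\|_{U^*}\le8\sqrt{33\theta}\,C^2\|\xi\|_2 .
\]
Thus, with $A=\bigcup_s\Gamma_s$, we have operators $\ell_2^L\to U_A\to\ell_2^L$ whose norms are bounded in terms of $C$ and whose composition has trace at least $L/32$.

Finally, use \eqref{eq:drop} with $\alpha_m=\frac1{33}\one_{A_m^+\cap B_m}$ for $m\in A$, where $B_m$ comes from (c). It shows that $U_A$ has a $(G,\infty,528C)$-system. So the identity of $U_A$ factors through $G(c_0)$ with constant $(528C)^2$, and Lemma~\ref{lem:trace} bounds $L$.

\medskip\noindent\emph{Step 5: conclusion.}
By Step 4 and the choice of $w(m)$ as a median, the set
\[
\mathcal E=\{(m,i):w(m)\le w_i(m)\le Lw(m)\}
\]
has $\sigma(\mathcal E)\ge1/4$. Let $i$ be a rich row for this set. Then $c/L\le w(D_r)\le1$, and $w(m)\le c/(2nL)$ on $D_r$. Hence $D_r$ contains $n$ disjoint sets, each of $w$-measure at least $c/(2nL)$. So, in the sample of Step 2, at least $n$ elements of $D_r$ are selected with probability at least $\gamma$.

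The sets $D_r$ are disjoint, so this happens for some $r$ with probability at least $3/4$. The probability that some selected element of $\bigcup_rD_r$ is not good is at most $\delta\sum_rw(D_r)\le1/6$. Therefore $\Pr(Z_i\ge n)\ge1/2$. By \eqref{eq:upper}, $n^{1/q}/16\le C_1$, contrary to the choice of $n$.
\end{proof}

\begin{theorem}\label{thm:systems}
Let all levels of $E$ be $c_0$ or $\ell_1$, and let $q\in\{1,2,\infty\}$. For each $C$ there is $C'$ such that $U\sub_{C'}E(\ell_q)$ whenever $U$ has an $(E,q,C)$-system.
\end{theorem}

\begin{proof}
We use induction on the number of levels. If $E=\FF$, then $1/C\le f_m\le C$, and \eqref{eq:system} and \eqref{eq:lower} give $U\sim_{C^2}\ell_q(M)$.

Let $E=G(\ell_p)$. If $p=q$, the functions $\|f_m(i,\cdot)\|_q$ and $\|g_m(i,\cdot)\|_{q'}$ yield a $(G,q,C)$-system, and the inductive hypothesis applies. If $p\ne q$, by duality we may assume that $p=\infty$ and $q\in\{1,2\}$.

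Let $A_m$ be the set where $f_mg_m>0$ and $f_m(i,k)\ge F_m(i)/(2C^2)$. Since $\sum_{i,k}F_m(i)g_m(i,k)\le C^2$, we have $\mu_m(A_m)\ge1/2$. So $F_m\one_{A_m}$ and $g_m\one_{A_m}$ yield a flat system with constant $2C^3$. Take $\delta$ from Proposition~\ref{prop:key} for this constant, and $M_0$ from Lemma~\ref{lem:cluster}. The proposition and the inductive hypothesis give $U_{M_0}\sub G(c_0)\oplus G(\ell_q)$. Hence, by (E1),
\[
U\sub U_{M_0}(\ell_q)\sub G(c_0(\ell_q))\oplus G(\ell_q(\ell_q))\sub E(\ell_q)^2\sim E(\ell_q).
\]
All constants depend only on $C$ and $E$.
\end{proof}

\begin{theorem}\label{thm:classical}
Let $X$ be admissible and classical, and let $U\prec_CX$, where $M$ may be infinite. Then $U\sub_{C'}X^N$ for some constants $C'$ and $N$. If $X\ne\FF$ we can take $N=1$.
\end{theorem}

\begin{proof}
If $X=\FF$, then $|M|\le C$ by Lemma~\ref{lem:lattice}. Otherwise we may assume that $X=E$ or $X=E(\ell_2)$, with $E$ as in Theorem~\ref{thm:systems}. By (E3) we may assume that $M$ is finite. By \eqref{eq:restrict}, $\kappa(U)$ is bounded by a constant, so we may also assume that $U$ is a Banach space. By \eqref{eq:S} and \eqref{eq:Tdual}, finite truncations of $u_m$ and $u_m^*$ yield an $(X,2,2K)$-system.

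If $X=E(\ell_2)$, taking $\ell_2$-norms in each fibre yields an $(E,2,2K)$-system, and so $U\sub X$. If $X=E$, we get $U\sub E(\ell_2)$. If this embedding sends $n$ indices into one fibre, then $\ell_2^n\prec E$ with a fixed constant. After a change of signs the trace is at least $n$, so $n\le n_0$ by Lemma~\ref{lem:trace}. Thus $U\sub E(\ell_2^{n_0})\sim E$.
\end{proof}

\section{Iterated sums with strongly absolute levels}\label{sec:SA}

In this section $X$ is admissible, has $d$ levels, and has at least one strongly absolute level. We fix a $C$-factorization of $U$ through $X$. Write $X=E(Z)$, where $E$ is classical (possibly $\FF$) and the first level of $Z$ is strongly absolute. The coordinates $i$ of $E$ are again called rows.

A set $H\subseteq\NN^d$ is \emph{$N$-thin} if each node of strongly absolute type has at most $N$ children with an element of $H$ below them. By (E1), such a set satisfies $X_H\sub(X^\flat)^{N^d}$, with a constant that also depends on $N$.

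\begin{lemma}\label{lem:thin}
Suppose $\kappa(U)\le\kappa<\infty$. There is an $N$-thin set $H$ with $\mu_m(H^c)\le1/4$ for all $m$, where $N$ depends only on $\kappa$ and on constants.
\end{lemma}

\begin{proof}
Fix a strongly absolute level $\LL$ and write $X=W(\LL(Y))$. Let $t$ be a finitely supported probability vector on $M$. Lozanovskii's theorem for the envelope norm gives $t=ab$ with $\|a\|_U\le\kappa$ and $\|b\|_{U^*}\le1$. Let $x$ and $y$ be the square functions in \eqref{eq:S} and \eqref{eq:Tdual}. Then $\mu:=\sum_mt_m\mu_m\le xy$. Denoting restrictions to fibres by subscripts, we have $\mu(vj)\le\|x_{vj}\|_Y\|y_v\|_{\LL(Y)^*}$. Hence
\[
\sum_v\|(\mu(vj))_j\|_\LL\le\sum_v\|x_v\|_{\LL(Y)}\|y_v\|_{\LL(Y)^*}\le\|x\|_X\|y\|_{X^*}\le K^2\kappa .
\]
By \eqref{eq:tail}, for a suitable $N_1$ independent of $t$, we can keep $N_1$ children of each $v$ and lose $\mu$-measure at most $1/(8d)$.

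Apply the minimax theorem on the set of functions $\psi(vj)\in[0,1]$ with $\sum_j\psi(vj)\le N_1$ for all $v$. It gives such a $\psi$ with $\int(1-\psi)\,d\mu_m\le1/(8d)$ for all $m$. The set $\{\psi\ge1/2\}$ keeps at most $2N_1$ children of each $v$, and its complement has $\mu_m$-measure at most $1/(4d)$. Intersect these sets over all strongly absolute levels.
\end{proof}

The point of the next lemma is that $\kappa_0$ does not depend on $N$.

\begin{lemma}\label{lem:convex}
There is a constant $\kappa_0\geq 1$ with the following property. Suppose that $M$ is finite, that $H$ is $N$-thin with $\mu_m(H^c)\le1/4$ for all $m$, and that $|\lambda_m(i)|\le\delta:=(2N)^{-d}/16$ for all $m$ and all rows $i$. Then $\kappa(U)\le\kappa_0$.
\end{lemma}

\begin{proof}
Shrink $H$ to a finite set with $\mu_m(H^c)\le1/2$. Since $\sum_i\min\{\mu_m(i),\delta\}\ge\sum_i|\lambda_m(i)|\ge1$, there is a measure $0\le\nu_m\le\one_H\mu_m$ of mass $1/2$ with $\nu_m(i)\le\delta$ for all $i$.

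Let $\widehat X$ be the Banach space obtained by replacing each strongly absolute level with $\ell_1$. Given a finite family $(a^s)$ in $U$, put
\[
a=\sum_s|a^s|,\qquad x=\one_H\Big(\sum_m|a_mu_m|^2\Big)^{1/2}.
\]
By \eqref{eq:S} and the triangle inequality in $\widehat X$, we have $\|x\|_{\widehat X}\le D^dK\sum_s\|a^s\|_U$, where $D$ works for all strongly absolute levels.

At each node $v$ of strongly absolute type that has an element of $H$ below it, choose independently one child with an element of $H$ below it. Do so with probabilities
\[
\pi(vj)\ge\frac1{2N},\qquad\pi(vj)\ge\frac{\|x_{vj}\|_{\widehat X}}{2\|x_v\|_{\widehat X}}\quad(\text{when }x_v\ne0).
\]
For $n\in H$, let $\zeta(n)$ be the product of the factors $\one_{\{vj\text{ is chosen}\}}/\pi(vj)$, taken over the strongly absolute nodes $v$ on the path to $n$, where $vj$ is the next node of that path. Put $\zeta=0$ outside $H$.

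On $H$ we have $\EE\zeta=1$ and $\zeta\le(2N)^d$. The restrictions of $\zeta$ to different rows are independent. Only one child survives at each strongly absolute node, so induction on the height gives $\|\zeta x\|_X\le2^d\|x\|_{\widehat X}$.

The variable $\xi_m=\int\zeta\,d\nu_m$ has mean $1/2$ and variance at most $(2N)^d\delta/2=1/32$. Thus $\Pr(\xi_m\ge1/4)\ge1/2$. By \eqref{eq:T} with $h_m=a_m\zeta u_m$, for every outcome
\[
\|(a_m\xi_m)_m\|_U\le2^dK\|x\|_{\widehat X}.
\]
Lattice $r$-convexity now yields
\[
\frac{2^{-1/r}}4\|a\|_U\le\big\|\big(a_m(\EE\xi_m^r)^{1/r}\big)_m\big\|_U\le M_r2^dD^dK^2\sum_s\|a^s\|_U.\qedhere
\]
\end{proof}

We combine the two lemmas by adding one index at a time. This replaces the argument with a minimal set in \cite[Lemma 5.2]{AA}.

\begin{proposition}\label{prop:diffuse}
There are constants $\delta_0\in(0,1)$ and $C'$ such that $U\sub_{C'}X^\flat$ whenever $|\lambda_m(i)|\le\delta_0$ for all $m$ and all rows $i$.
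\end{proposition}

\begin{proof}
If $E=\FF$, the hypothesis forces $M=\emptyset$. So assume $E\ne\FF$. Let $\kappa_1$ be $\kappa_0+1$ times the modulus of concavity of $U$. Let $N$ be given by Lemma~\ref{lem:thin} for $\kappa_1$, and put $\delta_0=(2N)^{-d}/16$.

If $A$ is finite and $\kappa(U_A)\le\kappa_0$, then $\kappa(U_{A\cup\{m\}})\le\kappa_1$. The two lemmas improve this to $\kappa(U_{A\cup\{m\}})\le\kappa_0$. By induction, $\kappa(U)\le\kappa_0$. Let $H$ be given by Lemma~\ref{lem:thin} for $U$. Then $(\one_HS,2T)$ is a factorization of $U$ through $X_H$, and $X_H\sub(X^\flat)^{N^d}\sim X^\flat$. Apply Theorem~\ref{thm:classical}.
\end{proof}

Now write $X=W(Y)$, where $Y$ is classical (possibly $\FF$) and the last level of $W$ is strongly absolute. Let $X'$ be $X$ with that level deleted.

\begin{proposition}\label{prop:split}
There are constants $\delta,C'$ such that, if
\[
M'=\{m:|\lambda_m(v)|<\delta\text{ for every coordinate }v\text{ of }W\},
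\]
then $U_{M'}\sub_{C'}X'$.
\end{proposition}

\begin{proof}
We use induction on the number of strongly absolute levels. Write $X=E(\LL(Z_1))$. Let $A_0$ be the set of $m$ with $|\lambda_m(i)|\le\delta_0$ for all rows $i$. By Proposition~\ref{prop:diffuse}, $U_{A_0}\sub X^\flat\sub X'$.

If $m\notin A_0$, there is a row $i$ for which $z=(\lambda_m(ij))_j$ has $\|z\|_1>\delta_0$. Also $\|z\|_\LL\le C$, since $|z_j|$ is at most $C$ times the norm of the restriction of $u_m$ to the node $ij$. By \eqref{eq:SA}, $|\lambda_m(ij)|\ge\delta_1:=\delta_0/\alpha(C/\delta_0)$ for some $j$.

If $Z_1$ is classical, take $\delta=\delta_1$; then $M'\subseteq A_0$. Otherwise take $\delta=\delta_1\delta'$, where $\delta'$ is given by the inductive hypothesis for $(C/\delta_1)$-factorizations through $Z_1$. Lemma~\ref{lem:peak} writes $U_{M'\setminus A_0}$ as an $E(\LL)$-sum of spaces that satisfy the inductive hypothesis with uniform constants. So $U_{M'\setminus A_0}\sub E(\LL(Z_1'))=X'$. Finally, either $E=\FF$ and $A_0=\emptyset$, or $(X')^2\sim X'$.
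\end{proof}

\begin{theorem}\label{thm:structure}
If $X$ is any admissible iterated space and $U\prec X$, then $U\sub X^N$ for some $N$.
\end{theorem}

\begin{proof}
The classical case is Theorem~\ref{thm:classical}. Otherwise, $U_{M'}\sub X'\sub X$ by Proposition~\ref{prop:split}. By Lemma~\ref{lem:peak}, $U_{M\setminus M'}$ is a $W$-sum of spaces that factor uniformly through $Y$. Theorem~\ref{thm:classical} gives $U_{M\setminus M'}\sub W(Y^N)\sim X^N$.
\end{proof}

\section{Uniqueness of unconditional basis}\label{sec:unique}

Theorem~\ref{thm:structure} does not by itself give uniqueness: the analogous statement holds for the $c_0$-sum of Tsirelson's space, where uniqueness fails \cite{CK99}. We must also show that a subbasis spanning a copy of $X$ is large. This takes three lemmas.

\begin{lemma}\label{lem:finite}
Let $X$ and $X'$ be admissible iterated spaces. Suppose that $X$ is reduced and has more levels than $X'$. For each $C$ there is $n$ such that no $n$-tree $\tau$ satisfies $X_\tau\sub_CX'$.
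\end{lemma}

\begin{proof}
The indicator of a fan of size $r$ has norm $1$, $\sqrt r$, $r$, or much more than $r$, according to its type. So there is $r_0$ such that $C$-equivalent fans of size at least $r_0$ sit at nodes of the same type.

Let $\pi$ be an injection witnessing $X_\tau\sub_CX'$, and let $r\ge r_0$ and $h\ge1$. We claim the following for $n$ large in terms of $r$ and $h$. At every node $w$ of $\tau$ of height $h$ there is a fan of size $r$ in $\tau$ that $\pi$ maps onto a fan at a node $v(w)$ of height at least $h$. For $w$ the root, this is a contradiction.

For $h=1$ the claim is the pigeonhole principle. Let $h>1$, and apply the claim to the $n$ children $w'$ of $w$ in $\tau$. Each $v(w')$ has the type of $w'$. Suppose that $r$ of the nodes $v(w')$ equal one node $v$. Pick one leaf from each of the $r$ corresponding fans, with images below distinct children of $v$. This gives a fan at $w$ mapped onto a fan at $v$. So $w$, $v$ and $w'$ have the same type, although $X$ is reduced.

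Hence, for large $n$, many of the nodes $v(w')$ are distinct and of equal length. Then $r$ of them lie below distinct children of one node, whose height is at least $h$. Pick one leaf from each of the corresponding fans.
\end{proof}

\begin{lemma}\label{lem:infinite}
Let $Y$ be reduced and classical, and suppose that $Y\prec Y_H$. Then $H$ contains an $\infty$-tree.
\end{lemma}

\begin{proof}
Fix a free ultrafilter on $\NN$. For nodes $w$ and $v$, define $h(w,v)=\mu_w(v)$ if $w$ is a leaf, and $h(w,v)=\lim_jh(wj,v)$ along the ultrafilter otherwise. Put
\[
\Delta(w,v)=h(w,v)-\sum_jh(w,vj)\ge0,
\]
with $\Delta(w,v)=h(w,v)$ when $v$ is a leaf. Then $h(w,v)$ is the sum of $\Delta(w,v')$ over all $v'$ below $v$. If exactly one of $w$ and $v$ is a leaf, then $\Delta(w,v)=0$. This follows from countable additivity when $w$ is the leaf, and from $\sum_m\mu_m(v)\le C$ when $v$ is.

Suppose that $w$ is not a leaf and $\Delta(w,v)>\varepsilon>0$. For any finite set of children of $v$, there are leaves $m$ below arbitrarily late children of $w$ such that $\mu_m$ gives mass more than $\varepsilon$ to the other children of $v$. So there are a fan $(m_l)_{l=1}^\infty$ at $w$ and disjoint finite sets $J_l\subseteq\NN$ with $\sum_{j\in J_l}\mu_{m_l}(vj)>\varepsilon$. By \eqref{eq:restrict}, this fan is equivalent to a semi-normalized sequence supported below disjoint sets of children of $v$. Hence $w$ and $v$ have the same type.

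As $Y$ is reduced, it follows that $\Delta(w',v)=0$ for every child $w'$ of $w$. Consequently there are infinitely many $j$ such that $h(w',vj)>0$ for some child $w'$ of $w$. Indeed, otherwise the limit would commute with the sum over $j$, and $\Delta(w,v)$ would vanish. For each such $j$ there is $v'$ below $vj$ with $\Delta(w',v')>0$.

By induction on the height of $w$ we conclude: if $\Delta(w,v)>0$, then $|v|\le|w|$, and in case of equality $H^v$ contains an $\infty$-tree. If $w$ is the root, then $h(w,w)\ge1$, so $\Delta(w,v)>0$ for some $v$. This $v$ must be the root.
\end{proof}

\begin{lemma}\label{lem:cosmall}
Let $X$ be an iterated space with $d$ levels, and let $n\in\NN$. If $B\subseteq\NN^d$ contains no $n$-tree, then $X\sub(X_{B^c})^{2^d}$, with a constant depending only on $X$ and $n$.
\end{lemma}

\begin{proof}
For $d=0$ the set $B$ is empty. Let $X=\LL(X_1)$, and let $J$ be the set of $j$ such that $B^j$ contains an $n$-tree. Then $|J|<n$, so $\LL\sub(\LL_{J^c})^2$ with a constant depending only on $\LL$ and $n$. Apply the inductive hypothesis to $B^j$ for each $j\notin J$, and use (E1).
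\end{proof}

\begin{theorem}\label{thm:unique}
Let $X$ be an admissible iterated space with $X^2\sim X$. Then $X$ has a UTAP unconditional basis.
\end{theorem}

\begin{proof}
We may assume that $X$ is reduced. By Theorem~\ref{thm:structure}, any normalized unconditional basis of $X$ is permutatively equivalent to the basis of some $X_H$. In particular $X\prec X_H$. It suffices to show that $X\sub(X_H)^N$ for some $N$. Then $X^N\sub(X_H)^N$, and Theorem~\ref{thm:SB} gives $X\sim X_H$. If $X$ is classical, we are done by Lemma~\ref{lem:infinite} and (E3).

Otherwise write $X=W(Y)$ as before Proposition~\ref{prop:split}, where $W$ has $k$ levels. Apply that proposition to the factorization of $X$ through $X_H\subseteq X$. We get $M'\subseteq\NN^d$ with $X_{M'}\sub X'$, and a map $\phi\colon\NN^d\setminus M'\to\NN^k$ with $|\lambda_m(\phi(m))|\ge\delta$. Put $M_v=\phi^{-1}(v)$. Let $B$ be the set of $w\in\NN^k$ such that no section $(M_v)^w$ contains an $\infty$-tree.

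We claim that $B$ contains no $n$-tree for some finite $n$. Let $B_1$ consist of those $w\in B$ for which $(M')^w$ contains an $\infty$-tree, and let $B_2=B\setminus B_1$. By Lemma~\ref{lem:finite}, for large $n$ the set $M'$ contains no $n$-tree, and so neither does $B_1$.

If $k=d$, then $B_2$ is empty. Let $k<d$ and $w\in B_2$. By (E2), the section $(\NN^d\setminus M')^w$ still contains an $\infty$-tree after removing finitely many of the sets $(M_v)^w$. Suppose that $B_2$ contains an $n$-tree. Then we can successively pick, below each of its elements, $n$ leaves outside $M'$ with distinct $(k+1)$th coordinates, in such a way that $\phi$ is one-to-one on all the leaves picked. These leaves span an isometric copy of $W(\LL_{k+1})_\tau$ for an $n$-tree $\tau$. By Lemma~\ref{lem:peak}, $W(\LL_{k+1})_\tau\sub W$ with a constant independent of $n$. For large $n$ this contradicts Lemma~\ref{lem:finite}. The claim now follows from (E2).

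For each $w\notin B$, choose $v(w)$ and an $\infty$-tree $\tau_w\subseteq(M_{v(w)})^w$. Put $A=\bigcup_{w\notin B}\{w\}\times\tau_w$. Then $X_A\sim W_{B^c}(Y)$, so Lemma~\ref{lem:cosmall} gives $X\sub(X_A)^{2^k}$. By Lemma~\ref{lem:peak},
\[
X_A\sim\Big(\bigoplus_vX_{A\cap M_v}\Big)_W,\qquad X_{A\cap M_v}\prec Y_{H^v}\ \text{ uniformly in }v.
\]
By Theorem~\ref{thm:classical}, $X_{A\cap M_v}\sub Y^{N_1}$ uniformly in $v$. If $A\cap M_v\ne\emptyset$, this set contains some $\{w\}\times\tau_w$, so $Y\prec Y_{H^v}$. Then $Y\sub_1Y_{H^v}$ by Lemma~\ref{lem:infinite} and (E3). Therefore $X_A\sub(X_H)^{N_1}$, as required.
\end{proof}

\section{Applications and examples}\label{sec:appl}

\subsection{The classification}
The next result contains the known failures of uniqueness in $\ell_p$ \cite{Pel} and in $\ell_2(\ell_1)$ and $\ell_2(c_0)$ \cite{BCLT}. Its proof uses a variant of Rosenthal's spans of independent random variables \cite{Ros}.

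\begin{proposition}\label{prop:negative}
An iterated space $X$ that is not admissible does not have a UTAP unconditional basis.
\end{proposition}

\begin{proof}
There are $1<p<\infty$ and $q\in\{1,2,\infty\}$, with $q\ne p$, such that every space $(\bigoplus_l\ell_q^{n_l})_{\ell_p}$ is isomorphic to a complemented subspace of $X$. Indeed, if $X$ has a level $\ell_p$ with $p\in(1,\infty)\setminus\{2\}$, take $q=2$ and use \cite{Pel}. Otherwise a level $\ell_2$ precedes a level $\ell_q$ with $q\in\{1,\infty\}$; take $p=2$.

Let $\chi_1,\dots,\chi_n$ be independent indicators of mean $1/j$ on $\{0,1\}^n$. Let $R_{n,j}\subseteq L_p(\ell_q^n)$ be the span of the normalized symmetric basic sequence $(j^{1/p}\chi_me_m)_{m\le n}$. The map
\[
(h_m)_m\mapsto\big(\chi_m\,\EE(h_m\mid\chi_m)\big)_m
\]
projects $L_p(\ell_q^n)$ onto $R_{n,j}$, with norm bounded in terms of $p$. To see this, note that $\EE(\cdot\mid\chi_m)$ is the composition of $\EE(\cdot\mid\chi_1,\dots,\chi_m)$ and $\EE(\cdot\mid\chi_m,\dots,\chi_n)$. Conditional expectations along a monotone filtration act boundedly, coordinate by coordinate, on $L_p(\ell_q^n)$. This is Doob's inequality for $q=\infty$, its dual for $q=1$, and Stein's inequality \cite{Stein} for $q=2$.

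Let $R$ be the $\ell_p$-sum of all the spaces $R_{n,j}$, each repeated infinitely often. Then $R$ is complemented in $X$ and isomorphic to $R^2$, so $X$ is isomorphic to $X\oplus R$. If $X$ had a UTAP unconditional basis, there would be $C$ with $R_{n,j}\sub_CX$ for all $n$ and $j$.

Fix $j$. By symmetry and the pigeonhole principle, there is a level of $X$ such that, for infinitely many $r$, the basis of $R_{r,j}$ is $C$-equivalent to a fan at that level. By the law of large numbers,
\[
r^{-1/q}\|\one_{\{1,\dots,r\}}\|_{R_{r,j}}\to j^{1/p-1/q}\qquad(r\to\infty).
\]
So that level is $\ell_q$, and $1/C\le j^{1/p-1/q}\le C$. This fails for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
If $X$ has a classical level, then $X^2\sim X$. So the theorem follows from Theorems~\ref{thm:structure} and~\ref{thm:unique} and Proposition~\ref{prop:negative}. The corollary follows in the same way, because $\ell_p$ is $L$-convex and strongly absolute for $p<1$, and $X^2\sim X$ for every choice of exponents.
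\end{proof}

\begin{example}
Let $0<p<1$, and let $Z$ be an infinite-dimensional $L$-convex strongly absolute sequence space. For instance, $Z$ can be $H_p(\mathbb T)$ or one of the strongly absolute Lorentz and Orlicz spaces in \cite[\S6]{AA}. The following spaces have a UTAP unconditional basis:
\begin{enumerate}
\item $c_0(\ell_1(c_0))$, $\ell_1(c_0(\ell_1))$, $c_0(\ell_1(\ell_2))$ and $c_0(\ell_1(c_0(\ell_1)))$;
\item $\ell_1(\ell_p(\ell_1))$ and, more generally, $\ell_1(Z(\ell_1))$ and $c_0(Z(\ell_1(Z)))$;
\item $\ell_2(\ell_p)$, $\ell_2(Z)$ and $\ell_2(Z(\ell_2))$.
\end{enumerate}
In contrast, $\ell_2(Z(\ell_1))$ and $\ell_2(Z(c_0))$ do not.
\end{example}

\subsection{Sums of varying spaces}
For $E=\ell_1$, the following theorem contains \cite[Theorem 5.3]{AA}, whose hypotheses imply $X^2\sim X$ by \cite[Lemma 3.4]{AA}.

\begin{theorem}\label{thm:variable}
Let $E\ne\FF$ be an admissible classical iterated space. Let $(X_i)$ be nonzero sequence spaces with common $L$-convexity constants, all strongly absolute with the same function. If $X=(\bigoplus_iX_i)_E$ satisfies $X^2\sim X$, then $X$ has a UTAP unconditional basis.
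\end{theorem}

\begin{proof}
Assume that $E$ is reduced. The proofs in Section~\ref{sec:SA} use the last level only through its $L$-convexity constants and its function $\alpha$. So they apply unchanged, with $W=X$, $Y=\FF$ and $X'=X^\flat=E$. Thus any normalized unconditional basis of $X$ is permutatively equivalent to that of some $X_H$, and $X\prec X_H$. By Proposition~\ref{prop:split}, Lemma~\ref{lem:peak} and Theorem~\ref{thm:classical}, we have $X\sub E\oplus(X_H)^N$ for some $N$.

Let $J$ be the set of rows that meet $H$. Since $E\sub X$, we have $E\prec X_H$. As $\kappa(E)=1$, Lemma~\ref{lem:thin} gives $E\prec(E_J)^{N_1}$ for some $N_1$. Now $(E_J)^{N_1}\sim E_{J'}$, where $J'$ is obtained from $J$ by replacing each value of the first coordinate with $N_1$ copies of it. By Lemma~\ref{lem:infinite}, $J'$ contains an $\infty$-tree, and hence so does $J$. Therefore $E\sub X_H$ and $X\sub(X_H)^{N+1}$. Since $X^{N+1}\sim X$, Theorem~\ref{thm:SB} completes the proof.
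\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} F. Albiac and J. L. Ansorena, \emph{Uniqueness of unconditional basis of infinite direct sums of quasi-Banach spaces}, Positivity \textbf{26} (2022), Paper No. 35. Numbering refers to the February 2021 version of arXiv:2102.03081.

\bibitem{AAsq} F. Albiac and J. L. Ansorena, \emph{On the permutative equivalence of squares of unconditional bases}, Adv. Math. \textbf{410} (2022), Paper No. 108695.

\bibitem{AA24} F. Albiac and J. L. Ansorena, \emph{Isomorphisms between vector-valued $H_p$-spaces for $0<p\le1$ and uniqueness of unconditional structure}, arXiv:2409.04866.

\bibitem{AA26} F. Albiac and J. L. Ansorena, \emph{Unconditional structure of Banach spaces with few operators}, arXiv:2603.07324.

\bibitem{AKL} F. Albiac, N. J. Kalton and C. Ler\'anoz, \emph{Uniqueness of the unconditional basis of $\ell_1(\ell_p)$ and $\ell_p(\ell_1)$, $0<p<1$}, Positivity \textbf{8} (2004), 443--454.

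\bibitem{AL02} F. Albiac and C. Ler\'anoz, \emph{Uniqueness of unconditional basis of $\ell_p(c_0)$ and $\ell_p(\ell_2)$, $0<p<1$}, Studia Math. \textbf{150} (2002), 35--52.

\bibitem{AL11a} F. Albiac and C. Ler\'anoz, \emph{Uniqueness of unconditional bases in nonlocally convex $\ell_1$-products}, J. Math. Anal. Appl. \textbf{374} (2011), 394--401.

\bibitem{AL11b} F. Albiac and C. Ler\'anoz, \emph{Uniqueness of unconditional bases in nonlocally convex $c_0$-products}, Israel J. Math. \textbf{184} (2011), 79--91.

\bibitem{BCLT} J. Bourgain, P. G. Casazza, J. Lindenstrauss and L. Tzafriri, \emph{Banach spaces with a unique unconditional basis, up to permutation}, Mem. Amer. Math. Soc. \textbf{54} (1985), no. 322.

\bibitem{CK99} P. G. Casazza and N. J. Kalton, \emph{Uniqueness of unconditional bases in $c_0$-products}, Studia Math. \textbf{133} (1999), 275--294.

\bibitem{K77} N. J. Kalton, \emph{Orlicz sequence spaces without local convexity}, Math. Proc. Cambridge Philos. Soc. \textbf{81} (1977), 253--277.

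\bibitem{K84} N. J. Kalton, \emph{Convexity conditions for non-locally convex lattices}, Glasgow Math. J. \textbf{25} (1984), 141--152.

\bibitem{KLW} N. J. Kalton, C. Ler\'anoz and P. Wojtaszczyk, \emph{Uniqueness of unconditional bases in quasi-Banach spaces with applications to Hardy spaces}, Israel J. Math. \textbf{72} (1990), 299--311.

\bibitem{Ler} C. Ler\'anoz, \emph{Uniqueness of unconditional bases of $c_0(\ell_p)$, $0<p<1$}, Studia Math. \textbf{102} (1992), 193--207.

\bibitem{LP} J. Lindenstrauss and A. Pe{\l}czy\'nski, \emph{Absolutely summing operators in $\mathcal L_p$-spaces and their applications}, Studia Math. \textbf{29} (1968), 275--326.

\bibitem{LZ} J. Lindenstrauss and M. Zippin, \emph{Banach spaces with a unique unconditional basis}, J. Funct. Anal. \textbf{3} (1969), 115--125.

\bibitem{Loz} G. Ya. Lozanovskii, \emph{On some Banach lattices}, Siberian Math. J. \textbf{10} (1969), 419--431.

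\bibitem{Pel} A. Pe{\l}czy\'nski, \emph{Projections in certain Banach spaces}, Studia Math. \textbf{19} (1960), 209--228.

\bibitem{Ros} H. P. Rosenthal, \emph{On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables}, Israel J. Math. \textbf{8} (1970), 273--303.

\bibitem{Stein} E. M. Stein, \emph{Topics in harmonic analysis related to the Littlewood--Paley theory}, Ann. of Math. Stud. 63, Princeton Univ. Press, 1970.

\bibitem{Woj} P. Wojtaszczyk, \emph{Uniqueness of unconditional bases in quasi-Banach spaces with applications to Hardy spaces, II}, Israel J. Math. \textbf{97} (1997), 253--280.

\bibitem{Wojtowicz} M. W\'ojtowicz, \emph{On Cantor--Bernstein type theorems in Riesz spaces}, Indag. Math. \textbf{50} (1988), 93--100.

\end{thebibliography}

\end{document}
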